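\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amssymb}

\title[Geodesic Gauss maps and austerity.]{Minimal geodesic Gauss maps and austere submanifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C42, 53D12}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Sp}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\g}[2]{\langle{#1},{#2}\rangle}
\newcommand{\II}{\mathrm{I\! I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

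\begin{document}

\begin{abstract}
The geodesic Gauss map $\gamma$ of an immersion $f:M\to S^n$ is a Lagrangian immersion of the unit normal bundle
into the complex quadric. Draper and McIntosh showed that, in codimension at least two and for immersions with conformal
shape form, $\gamma$ is minimal exactly when $f$ is. We remove the hypothesis on the shape form: $\gamma$ is minimal exactly when
the arctangents of the principal curvatures sum to zero in every unit normal direction. Austere immersions have this
property, and we decide whether they are the only ones. They are if the codimension exceeds the dimension, or if the
normal bundle is flat. In general they are not: in every codimension $k\geq 2$ we give explicit (incomplete) submanifolds
which have minimal Gauss map and are not even minimal. We also show that in codimension at least two the mean curvature
flow of $\gamma$ is induced by a deformation of $f$ only when it is stationary.
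\end{abstract}

\maketitle

\section{Introduction.}
It is a classical fact that the oriented great circles which meet a submanifold of $S^n$ at right angles form a Lagrangian
family in the space $\caQ$ of all oriented great circles. For an immersion $f:M\to S^n$ this family is parameterised
by the unit normal bundle, and the resulting Lagrangian immersion $\gamma:UM^\perp\to\caQ$ is called the
\emph{geodesic Gauss map} of $f$. Since $\caQ$ is the complex quadric, a K\"ahler-Einstein manifold, one would like to
know for which $f$ the map $\gamma$ is minimal.

For hypersurfaces the answer is given by a formula of Palmer \cite{Pal}, which underlies much of the later work on minimal
Lagrangian submanifolds of $\caQ$ (see \cite{MaO,LiMVVW}). Higher codimension was studied by Draper \& McIntosh \cite{DM}.
They say that $f$ has \emph{conformal shape form} if the square of each shape operator $A_f(\xi)$ is a multiple of
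the identity. Their main theorem \cite[Thm 3.5]{DM} states that for such an immersion, of codimension at least two, $\gamma$ is
minimal if and only if $f$ is. Draper \cite{Dra} has a result for complex submanifolds of $\C P^n$ under the same
hypothesis. This hypothesis is a strong one: in odd dimensions the only minimal immersions which satisfy it are totally geodesic.

There is a natural candidate for the general answer. An immersion is \emph{austere} if the spectrum of each shape
operator, counted with multiplicity, is symmetric about zero. Harvey \& Lawson \cite{HL} proved that the normal bundle of a submanifold of $\R^n$
is special Lagrangian precisely when the submanifold is austere, and Karigiannis \& Min-Oo \cite{KM} proved the same for
submanifolds of $S^n$ and the Stenzel metric (see Kajigaya \cite{Kaj} for the Sasaki metric). A minimal immersion with conformal
shape form is austere. So one might expect that in codimension at least two $\gamma$ is minimal if and only if $f$ is austere.
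However, the arguments in \cite{HL,KM} obtain austerity by varying the length of the normal vector, and here only unit
vectors are available. For $M$ of dimension $m$ and codimension $k\geq 2$, with principal curvatures $\kappa_j(\xi)$, we prove
(Theorems \ref{thm:phase}, \ref{thm:rigid} and \ref{thm:examples} below) that:
\begin{enumerate}
\item $\gamma$ is minimal if and only if $\sum_j\arctan\kappa_j(\xi)=0$ for every unit normal $\xi$;
\item if $k>m$, or the normal bundle is flat, or the second fundamental form nowhere spans the normal space,
then $\gamma$ is minimal if and only if $f$ is austere;
\item for every $k\geq 2$ there are submanifolds of codimension $k$ for which $\gamma$ is minimal although $f$ is
not minimal, and so not austere.
\end{enumerate}
The first statement is a short step from earlier work. It can be obtained by applying Palmer's formula to a tube, the relevant
determinant appears in \cite{HL,KM}, and the fact that austere hypersurfaces have minimal Gauss maps is noted in \cite{MaO}.
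The substance of this article is in the other two statements. The proof of (2) is pointwise and uses G\aa rding's theory of hyperbolic polynomials. The
bound $k>m$ is the best that a pointwise argument can give, in every dimension $m\geq 3$. The examples in (3) are built from
Clifford systems. The smallest is the $9$-dimensional submanifold of $S^{11}$ which consists of pairs of similar triangles
in $\R^3$. These examples are incomplete, but a second construction shows that the failure of austerity also occurs on compact minimal
Lagrangian submanifolds of $\caQ$. We have not been able to decide whether it can occur when $M$ itself is compact.

In the final section we take up a question left open in \cite{DM}: when does mean curvature flow keep $\gamma$
among the Gauss maps of immersions of $M$? In codimension at least two we show that this happens only if $\gamma$ is already minimal.

\medskip\noindent
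\textit{Notation.} We write $\g{\ }{\ }$ for the Euclidean inner product on $\R^{n+1}$ and on $\C^{n+1}=\R^{2n+2}$, and
$u\cdot v$ for the complex bilinear dot product. The shape operator is defined by $\g{A_f(\xi)X}{Y}=\g{\II_f(X,Y)}{\xi}$, and
mean curvature vectors are traces, without normalisation. Throughout, $m=\dim M$ and $k=n-m$.

\section{The phase of a Legendrian immersion.}

We regard the unit tangent bundle $US^n$ as the set of orthonormal pairs $(x,\xi)$ in $\R^{n+1}$, and identify such a pair with
$z=x+i\xi\in\C^{n+1}$. The contact form is $\theta=\g{dx}{\xi}$, its kernel is $\caC_z=\{x,\xi\}^\perp\otimes\C$, and
geodesic flow is $z\mapsto e^{-it}z$. Let $\pi_\caQ:US^n\to\caQ$ be the quotient by this flow. The K\"ahler structure on $\caQ$
is the one for which $d\pi_\caQ$ is unitary on each $\caC_z$, and its K\"ahler form $\lambda_\caQ$ satisfies
$\pi_\caQ^*\lambda_\caQ=-d\theta$. This is the structure used in \cite{DM}. The Sasaki metric on $US^n$ differs from the metric
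induced by $\C^{n+1}$ only in the length of the Reeb field, and for either of them $\pi_\caQ$ is a Riemannian submersion with
horizontal distribution $\caC$.

Let $z:L\to US^n$ be a Legendrian immersion, so that $\gamma=\pi_\caQ\circ z$ is Lagrangian. By \cite[Lemma 3.1]{DM} one of
these maps is minimal if and only if the other is. The normal component of a vector field $V$ along $\gamma$ is determined by the $1$-form
$\sigma_V=\lambda_\caQ(V,d\gamma)$. We write $\sigma_H$ for the form given by the mean curvature vector $H_\gamma$.
If $E_1,\ldots,E_{n-1}$ is a local orthonormal frame for $L$ and $e_a=dz(E_a)$, then the matrix
\[
U=(z/\sqrt2,\ \bar z/\sqrt2,\ e_1,\ldots,e_{n-1})
\]
is unitary. The function $\chi=(\det U)^2:L\to S^1$ does not depend on the frame, and we call it the \emph{phase}.
The following lemma is the usual relation between mean curvature and Lagrangian angle (cf.\ \cite{HL,Pal}).

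\begin{lem}\label{lem:phase}
The mean curvature form is $\sigma_H=\tfrac i2\,\chi^{-1}d\chi$.
\end{lem}
\begin{proof}
Since $z$ is horizontal, the second fundamental form $\II_\gamma(X,Y)$ lifts to the component of $XYz$ in $i\,dz(TL)$ \cite{ONe}.
Hence
\[
\lambda_\caQ(\II_\gamma(X,Y),d\gamma(Z))=\g{iXYz}{Zz}.
\]
This is symmetric in $X,Y$, and differentiating $\g{iYz}{Zz}=0$ shows that it is symmetric in $Y,Z$. Therefore
$\sigma_H=\sum_a\g{i\,de_a}{e_a}=-\Im\sum_a de_a\cdot\bar e_a$. On the other hand
\[
d\log\det U=\tr(U^{-1}dU)=\tfrac12 d|z|^2+\sum_a de_a\cdot\bar e_a .
\]
The left hand side is imaginary and $|z|^2=2$, so $\sigma_H=i\,d\log\det U$.
\end{proof}

Now let $f:M\to S^n$ be an immersion. Its unit normal bundle is Legendrian, via $z=f+i\xi$. Define
\begin{equation}\label{eq:Theta}
\Theta:UM^\perp\to\R,\qquad \Theta(\xi)=\sum_{j=1}^m\arctan\kappa_j(\xi),
\end{equation}
where $\kappa_j(\xi)$ are the eigenvalues of $A_f(\xi)$ and $\arctan$ takes values in $(-\pi/2,\pi/2)$. This is a continuous
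branch of the argument of the nowhere zero function $\det(I+iA_f(\xi))$. So it is smooth, and real analytic on each fibre. It is also
odd: $\Theta(-\xi)=-\Theta(\xi)$.

\begin{lem}\label{lem:Theta}
The phase of $UM^\perp$ is $\chi=(-1)^ke^{-2i\Theta}$, and therefore $\sigma_H=d\Theta$.
\end{lem}
\begin{proof}
At $\xi\in UM^\perp$ let $v_1,\ldots,v_m$ be orthonormal eigenvectors of $A_f(\xi)$, and extend $\xi$ to an orthonormal basis
$\xi,\eta_2,\ldots,\eta_k$ of the normal space. Moving $\xi$ by normal parallel transport in the direction $v_j$ gives
$dz=(1-i\kappa_j)v_j$, and moving it in the fibre gives $dz=i\eta_\beta$. So for the $e_a$ we may take the vectors
$e^{-i\arctan\kappa_j}v_j$ and $i\eta_\beta$. The columns $z/\sqrt2,\bar z/\sqrt2$ have determinant $-i$ in the basis $x,\xi$.
Hence $\det U=\pm i^ke^{-i\Theta}$.
\end{proof}

\section{Minimal Gauss maps and austerity.}

Write $s_j(\xi)$ for the $j$-th elementary symmetric function of the principal curvatures. Thus $f$ is austere when
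all the odd $s_j$ vanish. Minimality of $\gamma$ requires only one combination of them to vanish.

\begin{thm}\label{thm:phase}
Let $f:M\to S^n$ be any immersion of codimension $k\geq 2$. The following are equivalent:
\begin{enumerate}
\item[(i)] the geodesic Gauss map $\gamma$ is minimal;
\item[(ii)] $\Theta=0$;
\item[(iii)] $s_1(\xi)-s_3(\xi)+s_5(\xi)-\cdots=0$ for every unit normal vector $\xi$.
\end{enumerate}
In particular, every austere immersion has minimal geodesic Gauss map.
\end{thm}
\begin{proof}
The fibres of $UM^\perp$ are connected and $\Theta$ is odd, so if $\Theta$ is constant on a fibre then it vanishes there.
With Lemma \ref{lem:Theta} this shows that (i) and (ii) are equivalent. The sum in (iii) is $\Im\det(I+iA_f(\xi))$. It vanishes
exactly when $\Theta$ takes values in $\pi\Z$, and then $\Theta$ is constant on each fibre.
\end{proof}

Our first main result gives conditions under which this one equation forces all the others.

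\begin{thm}\label{thm:rigid}
Let $f:M\to S^n$ have codimension $k\geq2$, and suppose that at each point $p\in M$ one of the following holds:
\begin{enumerate}
\item[(a)] $k>m$;
\item[(b)] the normal curvature vanishes at $p$;
\item[(c)] $A_f(\eta)=0$ for some non-zero $\eta\in T_pM^\perp$.
\end{enumerate}
Then $\gamma$ is minimal if and only if $f$ is austere. In particular this is true for every immersion $M^m\to S^n$ with $n\geq 2m+1$.
\end{thm}

We postpone the proof in order to compare these statements with known examples.

\begin{exam}
If $f$ has conformal shape form, then $A_f(\xi)$ has eigenvalues $r$ and $-r$, with multiplicities $m_+$ and $m_-$ say. Hence
$\Theta=(m_+-m_-)\arctan r$ and $\tr A_f(\xi)=(m_+-m_-)r$. These vanish together, which recovers the theorem of Draper \& McIntosh for $k\geq2$.
If $m\leq 2$, then (iii) just says $s_1=0$. So a curve or surface of codimension at least two has minimal Gauss map if and only if it is minimal,
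with no assumption on its shape form.
\end{exam}

\begin{exam}
Many austere submanifolds do not have conformal shape form (see \cite{Bry,GZ}). For instance, the link of any
non-linear complex cone in $\C^N$ with an isolated singularity is compact and austere, of odd dimension and not totally geodesic. Its unit normal bundle is a
compact minimal Lagrangian in $\caQ$. In the other direction, the minimal Clifford hypersurface $S^1\times S^2\subset S^4$ has
principal curvatures $\sqrt2,-1/\sqrt2,-1/\sqrt2$ and is not austere. When it is regarded as a minimal submanifold of $S^5$, case (c) shows that its Gauss
map is not minimal.
\end{exam}

\begin{exam}\label{exam:sharp}
At the level of second fundamental forms the bound $k>m$ is sharp for every $m\geq3$. For $\xi\in\R^m$ let $A(\xi)$ be the symmetric
$m\times m$ matrix with
\[
\text{first row } (-2\sqrt2\,\xi_1,\ \sqrt2\,\xi_2,\ \sqrt2\,\xi_3,\ \xi_4,\ldots,\xi_m),\qquad A_{22}=A_{33}=\xi_1/\sqrt2,
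\]
and with all other entries outside the first row and column equal to zero. Its rank is at most four, and summing principal minors gives
$s_1=-\sqrt2\,\xi_1$ and $s_3=-\sqrt2\,\xi_1|\xi|^2$. So (iii) holds with $k=m$, although $s_1\neq0$. We make no claim that these
matrices are realised along a submanifold.
\end{exam}

To prove Theorem \ref{thm:rigid} we use hyperbolic polynomials. A real homogeneous polynomial $F$ on a vector space is \emph{hyperbolic with respect to} $e$ if
$F(e)\neq0$ and, for every real vector $w$, all roots of $u\mapsto F(ue+w)$ are real. G\aa rding's theorem \cite{Gar} says that if $F$ is
hyperbolic with respect to $e$, and all roots of $u\mapsto F(ue+y)$ are negative, then $F$ is also hyperbolic with respect to $y$.

\begin{prop}\label{prop:hyp}
Let $A$ be a linear map from a Euclidean space $N$ to the real symmetric $m\times m$ matrices, such that $\det(I+iA(\xi))$ is real whenever
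$|\xi|=1$. Suppose that for all $\xi$ in a dense subset of $N$ the following holds: each eigenspace of $A(\xi)$ contains an
eigenvector of $A(\eta)$ for some $\eta\notin\R\xi$. Then every $A(\xi)$ has spectrum symmetric about zero.
\end{prop}
\begin{proof}
For a polynomial $F$ on $\R\oplus N$ write $F^*(t,\xi)=F(t,-\xi)$. Set
\[
R(t,\xi)=\det(tI-A(\xi)),\qquad E(t,\xi)=t^2+|\xi|^2 .
\]
We must show that $R=R^*$. Division by $E$ in the variable $t$ leaves $R-R^*$ with a remainder $a(\xi)t+b(\xi)$, where $a,b$ are real and homogeneous.
When $|\xi|=1$ we have $E(i,\xi)=0$ and
\[
R(i,\xi)=i^m\det(I+iA(\xi))=i^m\det(I-iA(\xi))=R^*(i,\xi).
\]
So $a=b=0$, and $E$ divides $R-R^*$.

Every factor of $R$ or $R^*$ is homogeneous, can be normalised to be monic in $t$, and is hyperbolic with respect to $(1,0)$.
Let $D$ be the monic greatest common divisor of $R$ and $R^*$. Then $D^*=D$, so that $R=DF$ and $R^*=DF^*$ with $F,F^*$ coprime. The polynomial $E$ is irreducible
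over $\R$ and is not hyperbolic, so it does not divide $D$. Therefore
\begin{equation}\label{eq:divides}
E\ \text{ divides }\ F-F^* .
\end{equation}

Suppose that $F$ is not constant. Let $\Omega\subset N$ be the set of $\xi$ for which no two distinct irreducible factors of $RR^*$ have a common
root in $t$. It is the complement of the zeros of finitely many non-zero resultants, so it is open and dense, and $-\Omega=\Omega$. Let $r(\xi)$ be the largest root of
$F(\cdot,\xi)$. This is a continuous function, and the largest root of $F^*(\cdot,\xi)$ is $r(-\xi)$. Since $F,F^*$ are coprime, $r(\xi)\neq r(-\xi)$ on $\Omega$.
So the open set $\{\xi\in\Omega:r(\xi)>r(-\xi)\}$ is not empty, and we can choose $\xi$ in it which satisfies the hypothesis.

The number $r(\xi)$ is an eigenvalue of $A(\xi)$. Hence there are $v\neq0$, $\eta\notin\R\xi$ and $c\in\R$ with $A(\xi)v=r(\xi)v$ and $A(\eta)v=cv$. Put
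\[
y=(r(\xi),\xi),\qquad y'=(c,\eta),\qquad \Lambda=\Sp\{y,y'\}.
\]
For every $(t,\zeta)$ in the plane $\Lambda$ the matrix $tI-A(\zeta)$ annihilates $v$. So $R$ vanishes on $\Lambda$, and therefore so does one of its irreducible factors.
Because $\xi\in\Omega$, only one irreducible factor of $R$ vanishes at $y$, and since $F(y)=0$ this factor divides $F$. Thus $F$ vanishes on $\Lambda$.

By \eqref{eq:divides} the polynomial $u\mapsto F^*(uy+y')$ is now divisible by $E(uy+y')$. The latter is a quadratic with no real roots, since $E$ is positive definite and
$y,y'$ are independent. Hence $F^*$ is not hyperbolic with respect to $y$. But the roots of $u\mapsto F^*(u+r(\xi),\xi)$ are at most $r(-\xi)-r(\xi)<0$,
and this contradicts G\aa rding's theorem. So $F=1$ and $R=R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Theorem \ref{thm:phase} it is enough to check the eigenvector hypothesis of Proposition \ref{prop:hyp} for $A_f$ on $N=T_pM^\perp$. In case (a), for any $v\neq0$ the linear map
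\[
N\to T_pM/\R v,\qquad \eta\mapsto A_f(\eta)v \bmod \R v,
\]
has kernel of dimension at least $k-m+1\geq2$. In case (b) the shape operators commute, by the Ricci equation, so each eigenspace of $A_f(\xi)$ contains an
eigenvector common to all of them. In case (c) the given $\eta$ serves for every $\xi\notin\R\eta$.
\end{proof}

\section{Non-austere examples.}

A \emph{Clifford system} on $\R^{2l}$ is a set of symmetric matrices $P_1,\ldots,P_k$ with $P_aP_b+P_bP_a=2\delta_{ab}I$. For each $k$ these exist
for infinitely many $l$ \cite{FKM}. Fix one with $l>k\geq2$. Write $P_w=\sum w_aP_a$ for $w\in\R^k$, and define
\[
\varpi:S^{2l-1}\to\R^k,\qquad \g{\varpi(y)}{w}=\g{P_wy}{y}.
\]
The fibres of $\varpi$ are the leaves of Radeschi's Clifford foliation \cite{Rad}, which refines the isoparametric family of Ferus, Karcher \& M\"unzner \cite{FKM}. Our examples
consist of the pairs of vectors whose directions lie on the same regular leaf:
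\begin{equation}\label{eq:M}
M=\{(\cos\phi\;y_1,\ \sin\phi\;y_2):\ 0<\phi<\tfrac\pi2,\ \ \varpi(y_1)=\varpi(y_2),\ \ |\varpi(y_1)|<1\}\subset S^{4l-1}.
\end{equation}
This set is not empty. Indeed, take a unit vector $y_+$ in the $+1$ eigenspace of $P_1$, and a unit vector $y_-$ in the $-1$ eigenspace which is orthogonal to
$P_2y_+,\ldots,P_ky_+$. Then $\varpi(\cos t\,y_++\sin t\,y_-)=(\cos2t,0,\ldots,0)$.

\begin{thm}\label{thm:examples}
The set $M$ is a submanifold of $S^{4l-1}$ of codimension $k$, with trivial normal bundle. Its geodesic Gauss map is minimal, but its mean curvature vector is non-zero on an open
dense subset. Hence in every codimension $k\geq2$ there are non-minimal, and so non-austere, submanifolds with minimal geodesic Gauss map.
\end{thm}

\begin{exam}\label{exam:triangles}
For $k=2$ take $\R^{2l}=\R^l\oplus\R^l$, with $P_1(a,b)=(a,-b)$ and $P_2(a,b)=(b,a)$. Then $\varpi(a,b)=(|a|^2-|b|^2,\,2\g ab)$ records the shape of the triangle
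with vertices $0,a,b$. So $M$ is the set of unit vectors $(a,b,a',b')\in\R^{4l}$ for which the labelled triangles $0,a,b$ and $0,a',b'$ are non-degenerate and similar.
When $l=3$ this is a $9$-dimensional submanifold of $S^{11}$.
\end{exam}

To prove the theorem we compute all the principal curvatures, beginning with some linear algebra on one factor. Let $y\in S^{2l-1}$ and $b=\varpi(y)$, with $|b|<1$. For $w\in\R^k$ the
gradient of $\tfrac12\g{\varpi}{w}$ at $y$ is $X_w=P_wy-\g wb y$, and
\begin{equation}\label{eq:gb}
\g{X_w}{X_{w'}}=\g w{w'}-\g wb\g{w'}b=:g_b(w,w').
\end{equation}
The form $g_b$ is positive definite and depends only on $b$. In particular $\varpi$ is a submersion at $y$.

Fix a unit vector $u\in\R^k$. Define $\rho\in(0,\pi/2)$ by $\cos2\rho=\g ub$, and abbreviate $c=\cos2\rho$, $s=\sin2\rho$. Put $\eta=X_u/s$, which is a unit vector. Choose
a $g_b$-orthonormal basis $w_2,\ldots,w_k$ for the $g_b$-orthogonal complement of $u$, and put $h_a=X_{w_a}$. Finally let
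\[
\psi(x)=\frac{\g{P_ux}{x}}{2|x|^2},\qquad x\in\R^{2l}\setminus\{0\}.
\]

\begin{lem}\label{lem:Hess}
At $x=ry$, $r>0$, we have $\nabla\psi=(s/r)\eta$ and $\Hess\psi=(s/r^2)B$, where the symmetric operator $B$ is as follows. There is an orthogonal decomposition
\[
\R^{2l}=\Sp\{y,\eta\}\oplus\bigoplus_{a=2}^k\Sp\{h_a,h_a'\}\oplus K,
\]
in which the listed vectors are orthonormal, such that
\[
By=-\eta,\qquad B\eta=-y-\tfrac{2c}{s}\eta,\qquad Bh_a'=h_a,\qquad Bh_a=h_a'-\tfrac{2c}{s}h_a .
\]
On $K$ the eigenvalues of $B$ are $\tan\rho$ and $-\cot\rho$, each with multiplicity $l-k$.
\end{lem}
\begin{proof}
We have $P_uy=cy+s\eta$, and so $P_u\eta=sy-c\eta$. Set $B_0=(P_u-c)/s$. Differentiating $\psi$ twice gives the stated gradient, and the stated Hessian with
\[
BV=B_0V-2\g yV\eta-2\g\eta Vy .
\]
This gives $By$ and $B\eta$, and shows that $B=B_0$ on $\{y,\eta\}^\perp$. The involution $P_u$ is trace-free, both on $\R^{2l}$ and on $\Sp\{y,\eta\}$. So on $\{y,\eta\}^\perp$ the eigenvalues of $B$ are
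$(1-c)/s=\tan\rho$ and $-(1+c)/s=-\cot\rho$, each with multiplicity $l-1$, and there $B^2+(2c/s)B=I$.

Let $g_b(u,w)=0$, so that $\g uw=c\beta$ for $\beta=\g wb$. Since $P_wP_uP_w=2\g uwP_w-|w|^2P_u$,
\[
\g{P_uX_w}{X_w}=(2c\beta^2-c|w|^2)-2c\beta^2+c\beta^2=-c|X_w|^2 .
\]
By polarisation $\g{Bh_a}{h_{a'}}=-(2c/s)\delta_{aa'}$. Hence the vectors $h_a'=Bh_a+(2c/s)h_a$ are orthogonal to $y$, to $\eta$ and to every $h_{a'}$. They satisfy $Bh_a'=h_a$,
and they are orthonormal because $\g{h_a'}{h_{a'}'}=\g{h_a'}{Bh_{a'}}=\g{h_a}{h_{a'}}$. On each plane $\Sp\{h_a,h'_a\}$ the operator $B$ has determinant $-1$, so each of its two eigenvalues occurs once.
This leaves multiplicity $l-k$ for each on the orthogonal complement $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The set $M$ is the zero set of $(x_1,x_2)\mapsto\varpi(x_2/|x_2|)-\varpi(x_1/|x_1|)$, on an open subset of $S^{4l-1}$ where this map is a submersion by \eqref{eq:gb}. So $M$ is a submanifold
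of codimension $k$ with trivial normal bundle.

Fix a point $(r_1y_1,r_2y_2)\in M$, where $r_1=\cos\phi$ and $r_2=\sin\phi$, and a unit vector $u\in\R^k$. We apply Lemma \ref{lem:Hess} at $y_1$ and at $y_2$, and distinguish the
results by an index $1$ or $2$. Since $b$ is the same at both points, so are $g_b$ and $\rho$, and we use the same basis $w_a$ for both.
The function $\Psi(x_1,x_2)=\psi(x_2)-\psi(x_1)$ vanishes on $M$. Its gradient is tangent to the sphere, has length $s/(r_1r_2)$, and points along the unit normal
\[
\xi=(-r_2\eta_1,\ r_1\eta_2).
\]
Every unit normal at this point arises in this way from some $u$. The second fundamental form in the direction $\xi$ is $-\Hess\Psi/|\nabla\Psi|$, that is,
\begin{equation}\label{eq:A}
\g{A_f(\xi)V}{W}=\frac{r_2}{r_1}\g{B_1V_1}{W_1}-\frac{r_1}{r_2}\g{B_2V_2}{W_2}.
\end{equation}

A vector $(V_1,V_2)$ tangent to the sphere is tangent to $M$ when $\g{V_1}{X_{w,1}}/r_1=\g{V_2}{X_{w,2}}/r_2$ for all $w$. So the tangent space is the orthogonal sum of $K_1\oplus K_2$ and the subspaces with orthonormal bases
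\[
\{(r_2y_1,-r_1y_2),\ (r_1\eta_1,r_2\eta_2)\},\qquad \{(h'_{a,1},0),\ (0,h'_{a,2}),\ (r_1h_{a,1},r_2h_{a,2})\}\quad(2\leq a\leq k).
\]
The dimensions add up to $4(l-k)+2+3(k-1)=4l-1-k$, as they should. By Lemma \ref{lem:Hess} these summands are also mutually orthogonal for the form \eqref{eq:A}. In the two kinds of basis above its matrices are
\[
\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad \begin{pmatrix}0&0&r_2\\0&0&-r_1\\r_2&-r_1&0\end{pmatrix},
\]
since the terms in $2c/s$ from the two factors cancel. These have eigenvalues $\pm1$ and $0,\pm1$ respectively. The remaining principal curvatures come from $K_1\oplus K_2$. They are
\begin{equation}\label{eq:kappas}
\tan\phi\tan\rho,\qquad \cot\phi\cot\rho,\qquad -\tan\phi\cot\rho,\qquad -\cot\phi\tan\rho,
\end{equation}
each with multiplicity $l-k$. The first two are positive and reciprocal, so their arctangents sum to $\pi/2$. The last two are negative and reciprocal, so their arctangents sum to $-\pi/2$.
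Therefore $\Theta(\xi)=0$, and $\gamma$ is minimal by Theorem \ref{thm:phase}. However,
\[
\tr A_f(\xi)=(l-k)(\tan\phi-\cot\phi)(\tan\rho-\cot\rho)=4(l-k)\cot2\phi\,\cot2\rho .
\]
If $\phi\neq\pi/4$ and $b\neq0$, this is non-zero for $u=b/|b|$. These conditions define an open dense subset, since $(\phi,b):M\to\R\times\R^k$ is a submersion.
\end{proof}

The curvatures \eqref{eq:kappas} are unbounded, so these examples do not extend to compact immersed submanifolds of the sphere. The next result shows that it is not enough to ask for the
Lagrangian to be compact. Its construction follows the idea of Joyce \cite{Joy} (see also \cite{Och}) of sweeping out a level set of a moment map by symmetries perpendicular to a given Lagrangian.

\begin{prop}\label{prop:compact}
There is a compact connected $10$-manifold $L$, without boundary, and a minimal Legendrian immersion $L\to US^{11}$ with the following property. Near each point of an open dense subset of $L$,
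it parameterises an open part of the unit normal bundle of a non-austere submanifold $M^9\subset S^{11}$ with minimal geodesic Gauss map.
\end{prop}
\begin{proof}
Let $V=\R^2\otimes\R^3$, with standard basis $\varepsilon_a\otimes f_b$. Let $P_1=\diag(1,-1)$ and $P_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ act on the first factor, let
$T=\diag(1,2,3)$ act on the second, and put $\fs=\Sp\{P_1,P_2,T\}$. The kernel of a non-zero $Y\in\fs$ has dimension at most one, and lies in one of the planes $\R^2\otimes f_b$. Define
\[
Z=\{(x,\eta)\in V\times V:\ |x|=|\eta|=1,\ \g{Yx}{\eta}=0\text{ for all }Y\in\fs\}.
\]
Since $T$ is positive definite, $\eta\neq\pm x$ on $Z$. Hence $(Yx,Y\eta)\neq0$ for all non-zero $Y\in\fs$, and so $Z$ is a compact $7$-manifold.

Write $\R^{12}=V\oplus jV$, where $j$ is a complex structure, distinct from the $i$ of \S2. The group $G=SU(2)\times\exp(\R jT)$ acts on $\R^{12}$. Its Lie algebra is $j\fs\oplus\R P_1P_2$, and the subgroup
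$SO(2)=\exp(\R P_1P_2)$ preserves $Z$. Consider the map
\[
G\times_{SO(2)}Z\to US^{11},\qquad [g,x,\eta]\mapsto(gx,\ gj\eta).
\]
By equivariance it suffices to work at $g=1$. There the derivative of $z=x+ij\eta$ is
\begin{equation}\label{eq:dz}
(Y,\dot x,\dot\eta)\mapsto(\dot x+ij\dot\eta)+(jYx-iY\eta),\qquad Y\in\fs,\ (\dot x,\dot\eta)\in TZ.
\end{equation}
This is injective, and $\theta=\g{\dot x+jYx}{j\eta}=0$, so the map is a Legendrian immersion. The vectors $z$, $\bar z$ and $\dot x+ij\dot\eta$ lie in the real form $W=V\oplus ijV$ of $\C^{12}$, while $jYx-iY\eta$ lies in $iW$.
So the phase $\chi$ is real, hence locally constant, and the immersion is minimal by Lemma \ref{lem:phase}.

Now apply geodesic flow for time $\pi/4$. This gives a Legendrian immersion $(y,\zeta)$ with the same projection to $\caQ$. At $g=1$ we have $\sqrt2\,y=x+j\eta$ and $\sqrt2\,\zeta=-x+j\eta$, and by \eqref{eq:dz}
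\[
\sqrt2\,\dot y=(\dot x-Y\eta)+j(\dot\eta+Yx),\qquad \sqrt2\,\dot\zeta=-(\dot x+Y\eta)+j(\dot\eta-Yx).
\]
For $\kappa\neq\pm1$ put $q=(\kappa+1)/(\kappa-1)$. The equation $\dot\zeta=-\kappa\dot y$ is equivalent to $(\dot x,\dot\eta)=(qY\eta,-q^{-1}Yx)$, and $\dot y=0$ is the same condition with $q=1$.
Define forms on $\fs$ by $\Gamma_x(Y,Y')=\g{Yx}{Y'x}$, and likewise $\Gamma_\eta$. Then $(qY\eta,-q^{-1}Yx)$ is tangent to $Z$ exactly when
\begin{equation}\label{eq:pencil}
Y\in\ker(\Gamma_x-q^2\Gamma_\eta).
\end{equation}
The form $\Gamma_x-\Gamma_\eta$ vanishes on the plane $\Sp\{P_1,P_2\}$, so it is always singular. Consider the open set on which
\begin{equation}\label{eq:generic}
(\Gamma_x-\Gamma_\eta)(T,P_1)\neq0,\qquad \det\Gamma_x\det\Gamma_\eta\neq0,\qquad \det\Gamma_x\neq\det\Gamma_\eta .
\end{equation}
It contains the points
\[
x=\tfrac1{\sqrt2}(\varepsilon_1\otimes f_1+\varepsilon_2\otimes f_2),\qquad
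\eta=\cos t\;\varepsilon_1\otimes f_3+\tfrac{\sin t}{\sqrt2}(\varepsilon_2\otimes f_1-\varepsilon_1\otimes f_2)
\]
for small $t\neq0$. Indeed, $\Gamma_x$ is non-singular, $\Gamma_\eta$ is singular at $t=0$ but not for small $t\neq 0$, and the first expression in \eqref{eq:generic} equals $-7/2$ at $t=0$.
Let $L$ be the component of $G\times_{SO(2)}Z$ through one of these points. By analyticity, the points with a representative satisfying \eqref{eq:generic} form an open dense subset of $L$.

On this subset $\Gamma_x-\Gamma_\eta$ has rank two, so $y$ has constant rank $9$. Locally $y$ is therefore a submersion onto a submanifold $M^9$, and $(y,\zeta)$ is a diffeomorphism onto an open subset of $UM^\perp$.
There $d\Theta=0$. Since $\Theta$ is analytic and odd on each fibre, it vanishes on all of $UM^\perp$. Finally, the values of $q^2$ for which \eqref{eq:pencil} has a non-zero solution are $1,q_1^2,q_2^2$, where $q_1,q_2$ are positive and different from $1$, and
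$q_1^2q_2^2=\det\Gamma_x/\det\Gamma_\eta\neq1$. So $\kappa=(q_1+1)/(q_1-1)$ is a principal curvature of $M$ in the direction $\zeta$. But $-\kappa$ is not, because it corresponds to $q=1/q_1$. Thus $M$ is not austere.
\end{proof}

\begin{rem}
The projection of $L$ to $S^{11}$ in Proposition \ref{prop:compact} is only shown to have constant rank on an open dense set, so this does not produce a compact non-austere $M$. We do not know whether one exists. Nor do we know the least
dimension of a non-austere $M$ with $k\geq2$ and minimal Gauss map. The results above place it between $3$ and $9$.
\end{rem}

\section{Mean curvature variations.}

Let $f_t$ be a smooth deformation of an immersion $f=f_0$. As in \cite[\S4]{DM}, identify the unit normal bundles smoothly with $UM^\perp$, to obtain Legendrian immersions $(f_t,\xi_t)$ and Gauss maps $\gamma_t$.
Draper \& McIntosh proved that both $\dot\gamma_t$ and $H_\gamma$ are Hamiltonian variations, and asked when the second is of the same form as the first. Lemma \ref{lem:Theta} identifies the Hamiltonian of $H_\gamma$ as $\Theta$, and this
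leads to the answer.

\begin{prop}
Let $f$ have codimension $k\geq2$. If, for some deformation $f_t$, the normal component of $\dot\gamma_0$ equals $H_\gamma$, then $H_\gamma=0$. Thus a smooth family of geodesic Gauss maps of immersions
$f_t:M\to S^n$ moves by mean curvature, up to reparameterisation, only if it is stationary.
\end{prop}
\begin{proof}
Differentiating $\g{df_t}{\xi_t}=0$ in $t$ gives $\g{d\dot f}{\xi}=-\g{df}{\dot\xi}$. Therefore
\begin{equation}\label{eq:Ham}
\sigma_{\dot\gamma}=\g{\dot f}{d\xi}-\g{\dot\xi}{df}=d\g{\dot f}{\xi}.
\end{equation}
If this equals $\sigma_H=d\Theta$, then $\Theta-\g{\dot f}{\xi}$ is constant on each fibre. It is also odd, so $\Theta=\g{\dot f}{\xi}$. Suppose that at some point the normal component of $\dot f$ is $a\xi_1$, with $|\xi_1|=1$ and $a\neq0$.
Choose a unit normal $\xi_2\perp\xi_1$ and put $\xi=\cos\tau\,\xi_1+\sin\tau\,\xi_2$. Then, with $w=e^{i\tau}$,
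\[
\frac{\det(I+iA_f(\xi))}{\det(I-iA_f(\xi))}=e^{2i\Theta}=\exp\bigl(ia(w+w^{-1})\bigr).
\]
The left hand side is a rational function of $w$, while the right hand side has an essential singularity at $w=0$. They cannot agree on the unit circle. So $\dot f$ is tangential and $\Theta=0$.
\end{proof}

\begin{rem}
Hypersurfaces behave quite differently. There the fibre of $UM^\perp$ is a pair of points, and by \eqref{eq:Ham} the flow $\dot f=\Theta(\xi)\xi$ always induces mean curvature flow of $\gamma$, for as long as $f_t$ remains an immersion.
\end{rem}

\end{document}
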